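\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\n}{\nabla}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Talenti's comparison theorem]{A short proof of Talenti's comparison theorem and its rigidity on manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen and Li that extends Talenti's comparison, with its equality case, to complete manifolds with nonnegative Ricci curvature and Euclidean volume growth. The comparison comes from expanding one square. When the square vanishes, the solution is a function of a $1$-Lipschitz function, and rigidity follows from the volume of small balls. The proof uses neither the equality case of the isoperimetric inequality nor any regularity of the level sets or the distribution function of the solution.
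\end{abstract}

\maketitle

\section{Introduction}

Consider the Poisson equation $-\Delta u=f\ge0$ with zero boundary values on a bounded Euclidean domain. Replace the domain by a ball of the same volume and $f$ by its Schwarz rearrangement. Talenti's theorem \cite{Talenti} of 1976 says that the new solution lies above the Schwarz rearrangement of $u$. The case of equality was settled by Alvino, Lions and Trombetti \cite{ALT} and by Kesavan \cite{Kesavan}. Under a positive lower Ricci bound, analogues were found by Colladay, Langford and McDonald \cite{CLM} for manifolds and by Mondino and Vedovato \cite{MV} for $\operatorname{RCD}(K,N)$ spaces.

This note concerns the noncompact version, due to Chen and Li \cite{CL}. Throughout, $(M,g)$ is a complete, connected, noncompact Riemannian manifold of dimension $n\ge2$ such that
\begin{equation}\label{hyp}
\operatorname{Ric}\ge0,\qquad \theta:=\operatorname{AVR}(g)=\lim_{r\to\infty}\frac{\abs{B_x(r)}}{\omega_nr^n}>0 .
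\end{equation}
Here $B_x(r)$ is an open geodesic ball and $\omega_n$ is the volume of the Euclidean unit ball. Given a bounded domain $\Omega\subset M$, let $\Omega^\sharp=\{x\in\R^n:\abs x<R\}$, with $R$ determined by $\theta\abs{\Omega^\sharp}=\abs\Omega$. The Schwarz rearrangement of a function $h$ on $\Omega$ is a function $h^\sharp$ on $\Omega^\sharp$; see Section \ref{sec:rearr}. For $f\in L^2(\Omega)$, let $u\in H^1_0(\Omega)$ and $v\in H^1_0(\Omega^\sharp)$ be the weak solutions of
\begin{equation}\label{poisson}
\begin{cases}
-\Delta_g u=f & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\qquad\qquad
\begin{cases}
-\Delta v=f^\sharp & \text{in }\Omega^\sharp,\\
v=0 & \text{on }\partial\Omega^\sharp.
\end{cases}
\end{equation}

\begin{thm}[Chen--Li {\cite[Theorem 1.1]{CL}}]\label{main}
Suppose that $(M,g)$ satisfies \eqref{hyp}, that $\Omega\subset M$ is a bounded domain with smooth boundary, and that $f\in L^2(\Omega)$ is nonnegative and not identically zero. Then
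\begin{equation}\label{compare}
u^\sharp(x)\le v(x)\qquad\text{for all }x\in\Omega^\sharp .
\end{equation}
Furthermore, $u^\sharp\equiv v$ if and only if there is an isometry of $(M,g)$ onto Euclidean space $\R^n$ that carries $\Omega$ to $\Omega^\sharp$ and $f$ to $f^\sharp$.
\end{thm}

\begin{rem}
The condition on $f$ in the equality case is not displayed in the statement of Chen and Li. It strengthens the ``only if'' part, and the ``if'' part needs it, as is known in $\R^n$ \cite{ALT,Kesavan}. Smoothness of $\partial\Omega$ serves only to rule out a ball with a set of zero capacity removed. Remark \ref{rough} treats arbitrary bounded domains.
\end{rem}

The proof in \cite{CL} follows Talenti's scheme. One differentiates the volume and the Dirichlet energy of $\{u>t\}$ in $t$, applies Brendle's isoperimetric inequality \cite{Brendle} to these sets, and then integrates and inverts the resulting differential inequality. Rigidity is deduced from the classification of the sets that attain equality in the isoperimetric inequality. For $f\in L^2$ the level sets of $u$ need not be smooth. In that generality the scheme calls for sets of finite perimeter, and for the classification in that class, which is available from \cite{APPS,CM}. The theorem has since been extended to $\operatorname{RCD}(0,N)$ spaces by Wu \cite{Wu}, and the inequality to general isoperimetric profiles by Morpurgo and Qin \cite{MQ} and by Gimeno i Garcia and Palmer \cite{GP}. These papers also work with the perimeters of the level sets of $u$.

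Our proof has two steps. First, three integral estimates combine to bound $v-u^\sharp$ from below by the integral of a square; see \eqref{square}. The distribution function of $u$ enters only as a weight and is never differentiated. Second, if $u^\sharp\equiv v$, the vanishing of that square says that $u=v(\rho)$ for a $1$-Lipschitz function $\rho$. The set $\{\rho<r\}$ has volume $\theta\omega_nr^n$ and contains a geodesic ball of radius $r$, so letting $r\to0$ gives $\theta=1$. The same inclusion then identifies $\Omega$, $u$ and $f$. This is the main saving: no classification of isoperimetric sets is needed, not even in $\R^n$.

Several ingredients are borrowed. Lemma \ref{weighted} is an integrated form of the two basic estimates of \cite{Talenti}, and the square takes the place of the Cauchy--Schwarz inequality used there. A Lipschitz radius function like $\rho$ is familiar from the equality case of the P\'olya--Szeg\H{o} inequality; see Brothers and Ziemer \cite{BZ} and Ferone and Volpicelli \cite{FV}. There it shows that level sets, already known to be balls by isoperimetric rigidity, are concentric. Our observation is that it can replace isoperimetric rigidity altogether. Brendle's rigidity proof \cite{Brendle} also obtains $\theta=1$ at small scales, which it reaches by a gradient flow.

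Section \ref{prelim} collects the facts we use, and Section \ref{proof} proves Theorem \ref{main}. The only input beyond textbook material is the isoperimetric inequality for smooth domains, which is quoted in \cite{CL} as well. For completeness, Section \ref{abp} recalls Brendle's proof of it.

\section{Preliminaries}\label{prelim}

\subsection{Isoperimetric inequality}
Put
\[
V(r)=\theta\omega_nr^n,\qquad I(s)=n(\theta\omega_n)^{1/n}s^{1-1/n},
\]
so that $V'=I(V)$ and $V(R)=\abs\Omega$. Brendle \cite[Corollary 1.3]{Brendle} proved that, under \eqref{hyp},
\begin{equation}\label{iso}
\abs{\partial D}\ge I(\abs D)
\end{equation}
for every compact domain $D\subset M$ with smooth boundary, connected or not. A different proof is given in \cite{BK}. We also use the Bishop--Gromov theorem, by which $\theta\le1$, with equality only if $(M,g)$ is isometric to $\R^n$.

\subsection{Schwarz rearrangement}\label{sec:rearr}
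For a measurable function $h:\Omega\to[0,\infty)$, set
\[
h^*(s)=\inf\{t\ge0:\abs{\{h>t\}}\le s\},\qquad h^\sharp(x)=h^*(V(\abs x)).
\]
The function $h^*$ is nonincreasing and right-continuous on $[0,\abs\Omega)$, with $h^*(0)=\infty$ allowed. It is equimeasurable with $h$, that is,
\begin{equation}\label{equi}
\int_\Omega G(h)=\int_0^{\abs\Omega}G(h^*(\xi))\,d\xi\qquad\text{for every Borel function }G\ge0 .
\end{equation}
Since $h^*\ge h^*(s)$ on $[0,s]$, this gives
\begin{equation}\label{inverse}
\abs{\{h\ge h^*(s)\}}\ge s .
\end{equation}
For measurable $E\subset\Omega$, the Hardy--Littlewood inequality reads
\begin{equation}\label{HL}
\int_Ef\le F(\abs E),\qquad\text{where}\quad F(s)=\int_0^sf^*(\xi)\,d\xi .
\end{equation}
The average $F(s)/s$ is positive and nonincreasing, and $I(s)^2/s$ is nondecreasing because $n\ge2$. Hence
\begin{equation}\label{mono}
F/I^2\ \text{ is positive and nonincreasing on }(0,\abs\Omega].
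\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

The solution $v$ is radial, and we write it as $v(r)$ with $r=\abs x$. Integrating its equation over a ball gives $-n\omega_nr^{n-1}v'(r)=\theta^{-1}F(V(r))$. Thus
\begin{equation}\label{v}
-v'(r)=\frac{F(V(r))}{I(V(r))},\qquad v(r)=\int_{V(r)}^{\abs\Omega}\frac{F(\xi)}{I(\xi)^2}\,d\xi .
\end{equation}
In particular $v$ is a decreasing $C^1$ diffeomorphism of $(0,R]$ onto $[0,v(0))$, where $v(0)\le\infty$.

By the weak maximum principle, $u\ge0$. Let
\[
\mu(t)=\abs{\{x\in\Omega:u(x)\ge t\}} .
\]
We shall use the chain rule in $H^1$ for $C^1$ functions and for truncations, and the fact that $\n u=0$ a.e.\ on each set $\{u=t\}$ \cite[Lemmas 7.5--7.7]{GT}.

\begin{lem}\label{weighted}
Let $a:\R\to[0,\infty)$ be bounded, compactly supported, and continuous outside a countable set. Then
\[
\int_\Omega a(u)\abs{\n u}^2\le\int_0^\infty a(t)F(\mu(t))\,dt,
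\qquad
\int_\Omega a(u)\abs{\n u}\ge\int_0^\infty a(t)I(\mu(t))\,dt .
\]
\end{lem}

\begin{proof}
The mollifications of $a$ converge boundedly to $a$ outside a countable set $N$, and $\n u=0$ a.e.\ on $\{u\in N\}$. By dominated convergence we may therefore assume that $a$ is continuous.

Testing \eqref{poisson} with $\int_0^ua(t)\,dt\in H^1_0(\Omega)$ and using Fubini's theorem, we get
\[
\int_\Omega a(u)\abs{\n u}^2=\int_0^\infty a(t)\Big(\int_{\{u\ge t\}}f\Big)dt .
\]
The first inequality now follows from \eqref{HL}.

For the second, choose $w_k\in C_c^\infty(\Omega)$ converging to $u$ in $H^1$ and a.e. The coarea formula, Sard's theorem and \eqref{iso} give
\[
\int_\Omega a(w_k)\abs{\n w_k}\ge\int_0^\infty a(t)\,I(\abs{\{w_k>t\}})\,dt .
\]
The left side tends to $\int_\Omega a(u)\abs{\n u}$. On the right, $\liminf_k\abs{\{w_k>t\}}\ge\abs{\{u>t\}}=\mu(t)$ for all but countably many $t>0$, and Fatou's lemma applies.
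\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the inequality.} Fix $r\in(0,R)$ and put
\[
s=V(r),\qquad T=u^*(s),\qquad m=\mu\circ u .
\]
By \eqref{inverse}, $\mu\ge s>0$ on $[0,T]$, so $1/F(\mu)$ and $1/I(\mu)$ are bounded and monotone there. Take $a=\chi_{[0,T)}/F(\mu)$ in the first inequality of Lemma \ref{weighted} and $a=\chi_{[0,T)}/I(\mu)$ in the second. This gives
\begin{equation}\label{two}
\int_{\{u<T\}}\frac{\abs{\n u}^2}{F(m)}\le T,\qquad \int_{\{u<T\}}\frac{\abs{\n u}}{I(m)}\ge T .
\end{equation}
Next, $\mu(u^*(\xi))\ge\xi$ by \eqref{inverse}, and $u^*(\xi)<T$ forces $\xi>s$. So \eqref{equi}, \eqref{mono} and \eqref{v} yield
\begin{equation}\label{third}
\int_{\{u<T\}}\frac{F(m)}{I(m)^2}
=\int_{\{u^*<T\}}\frac{F}{I^2}\big(\mu(u^*(\xi))\big)\,d\xi
\le\int_s^{\abs\Omega}\frac{F(\xi)}{I(\xi)^2}\,d\xi=v(r).
\end{equation}
Expanding the square and inserting \eqref{two} and \eqref{third}, we obtain
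\begin{equation}\label{square}
0\le\int_{\{u<T\}}\frac1{F(m)}\left(\abs{\n u}-\frac{F(m)}{I(m)}\right)^2\le T-2T+v(r)=v(r)-T .
\end{equation}
Since $T=u^\sharp(x)$ for $\abs x=r$, this proves \eqref{compare} for $x\ne0$. The case $x=0$ follows on letting $r\to0$.

\smallskip
\emph{Step 2: the equality case.} Suppose that $u^\sharp\equiv v$. As $v$ is strictly decreasing, \eqref{equi} gives
\begin{equation}\label{vol}
\abs{\{u>v(r)\}}=\mu(v(r))=V(r),\qquad 0<r\le R .
\end{equation}
Hence $u<v(0)$ a.e., the function $\rho=v^{-1}\circ u$ is defined a.e., and $m=V(\rho)$. The integral in \eqref{square} vanishes for every $r$, so by \eqref{v}
\[
\abs{\n u}=\frac{F(m)}{I(m)}=\abs{v'(\rho)}\qquad\text{a.e.\ in }\Omega .
\]
Extend $u$ by $0$ and $\rho$ by $R$ outside $\Omega$, so that $u\in H^1(M)$. For $0<\varepsilon<R$, the chain rule shows that
\[
\max\{\rho,\varepsilon\}=v^{-1}\big(\min\{u,v(\varepsilon)\}\big)
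\]
has a weak gradient of norm at most $1$ on $M$. It therefore agrees a.e.\ with a $1$-Lipschitz function. Letting $\varepsilon\to0$, we may take $\rho:M\to[0,R]$ itself to be $1$-Lipschitz.

By \eqref{vol} we have $\inf_\Omega\rho=0$, so $\rho(o)=0$ at some point $o$ of the compact set $\overline\Omega$. The Lipschitz bound and \eqref{vol} now give
\begin{equation}\label{ball}
B_o(r)\subset\{\rho<r\},\qquad \abs{\{\rho<r\}}=\theta\omega_nr^n,\qquad 0<r\le R .
\end{equation}
Since $\abs{B_o(r)}/(\omega_nr^n)\to1$ as $r\to0$, it follows that $\theta\ge1$. By the Bishop--Gromov theorem, $\theta=1$ and we may identify $(M,o)$ with $(\R^n,0)$.

By \eqref{ball}, the open set $\{\rho<r\}$ contains the Euclidean ball $B_0(r)$ and has the same volume, so it equals that ball. Thus $\rho(x)=\min\{\abs x,R\}$, which means that $u=v$ a.e.\ in $\Omega^\sharp$ and $u=0$ a.e.\ outside $\Omega^\sharp$. By \eqref{vol} with $r=R$, we have $u>0$ a.e.\ in $\Omega$. So the open sets $\Omega$ and $\Omega^\sharp$ differ by a null set, and therefore have the same closure. In particular $\Omega\subset\Omega^\sharp$, and $f=-\Delta u=-\Delta v=f^\sharp$ a.e. A domain with smooth boundary is the interior of its closure, so $\Omega=\Omega^\sharp$.

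Conversely, if $M=\R^n$, $\Omega=\Omega^\sharp$ and $f=f^\sharp$, then $u=v$ by uniqueness. As $v$ is radial and decreasing, $u^\sharp\equiv v$.
\end{proof}

\begin{rem}\label{rough}
Let $\Omega$ be any bounded open set. Step 1 is unchanged. If $u^\sharp\equiv v$, Step 2 still gives $M=\R^n$, $\Omega\subset\Omega^\sharp$, $u=v$ and $f=f^\sharp$. Every nonnegative $\varphi\in C_c^\infty(\Omega^\sharp)$ then equals $\min\{\varphi,Cu\}$ for large $C$, and so belongs to $H^1_0(\Omega)$. Hence $H^1_0(\Omega)=H^1_0(\Omega^\sharp)$, that is, $\Omega^\sharp\setminus\Omega$ has zero capacity. Conversely, for such an $\Omega$ and $f=f^\sharp$, the two problems in \eqref{poisson} coincide.
\end{rem}

\section{Proof of the isoperimetric inequality}\label{abp}

Nothing in this section is new. It is Brendle's argument \cite[Section 2]{Brendle}, which builds on a method of Cabr\'e, specialized to \eqref{iso}.

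Since $I$ is subadditive, we may assume that $D$ is connected. Put $c=\abs{\partial D}/(n\abs D)$ and let $\nu$ be the outer unit normal. By the choice of $c$, the Neumann problem
\[
\Delta_g\phi=nc\ \text{ in }D,\qquad \partial_\nu\phi=1\ \text{ on }\partial D
\]
has a smooth solution. Set $\Phi_t(x)=\exp_x(t\n\phi(x))$. Fix $p\in D$, a number $r>\delta:=\operatorname{diam}D$, and a point $y\in B_p(r-\delta)$.

Minimize $\phi(\sigma(0))+\frac12\int_0^r\abs{\sigma'}^2dt$ over paths $\sigma:[0,r]\to M$ from $D$ to $y$. The minimum is attained by a shortest geodesic $\sigma$ from some $x\in D$, with speed $d(x,y)/r<1$. The first variation along a field $Z$ with $Z(r)=0$ is $\langle\n\phi(x)-\sigma'(0),Z(0)\rangle$. If $x\in\partial D$, this is negative for $Z(0)=-\nu$, which is impossible. So $x$ is interior, $\sigma'(0)=\n\phi(x)$, and $y=\Phi_r(x)$. Let $S$ be the curvature operator along $\sigma$, so that $\tr S=\operatorname{Ric}(\sigma',\sigma')\ge0$. The second variation gives
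\begin{equation}\label{index}
\n^2\phi(Z(0),Z(0))+\int_0^r\big(\abs{Z'}^2-\langle SZ,Z\rangle\big)\,dt\ge0\qquad\text{whenever }Z(r)=0 .
\end{equation}

In a parallel orthonormal frame along $\sigma$, the matrix $P(t)$ of $d\Phi_t(x)$ satisfies
\[
P''+SP=0,\qquad P(0)=\operatorname{Id},\qquad P'(0)=\n^2\phi(x).
\]
Suppose that $P(\tau)e=0$ with $0<\tau<r$. The field equal to $Pe$ on $[0,\tau]$ and to $0$ afterwards gives equality in \eqref{index}. As a minimizer it has no corner at $\tau$, so $P'(\tau)e=0$ and hence $e=0$. Thus $P$ is invertible on $[0,r)$. The matrix $Q=P'P^{-1}$ solves $Q'=-S-Q^2$ with symmetric initial value, so it is symmetric. Then $j=(\det P)^{1/n}$ satisfies
\[
\frac{nj''}{j}=-\tr S-\tr(Q^2)+\frac{(\tr Q)^2}{n}\le0,\qquad j(0)=1,\quad j'(0)=c .
\]
Consequently $\abs{\det d\Phi_r(x)}\le(1+cr)^n$.

Every $y\in B_p(r-\delta)$ thus has a preimage in $D$ at which this bound holds. The area formula gives $\abs{B_p(r-\delta)}\le(1+cr)^n\abs D$. Dividing by $r^n$ and letting $r\to\infty$, we find $\theta\omega_n\le c^n\abs D$, which is \eqref{iso}. \qed

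\begin{thebibliography}{99}

\bibitem{ALT} A. Alvino, P.-L. Lions and G. Trombetti, \emph{A remark on comparison results via symmetrization}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{102} (1986), 37--48.

\bibitem{APPS} G. Antonelli, E. Pasqualetto, M. Pozzetta and D. Semola, \emph{Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds}, Math. Ann. \textbf{389} (2024), 1677--1730.

\bibitem{BK} Z. M. Balogh and A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. \textbf{385} (2023), 1747--1773.

\bibitem{Brendle} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{76} (2023), 2192--2218.

\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{CM} F. Cavalletti and D. Manini, \emph{Rigidities of isoperimetric inequality under nonnegative Ricci curvature}, arXiv:2207.03423.

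\bibitem{CL} D. Chen and H. Li, \emph{Talenti's comparison theorem for Poisson equation and applications on Riemannian manifold with nonnegative Ricci curvature}, arXiv preprint, April 2021 (the version referred to here); J. Geom. Anal. \textbf{33} (2023).

\bibitem{CLM} D. Colladay, J. J. Langford and P. McDonald, \emph{Comparison results, exit time moments, and eigenvalues on Riemannian manifolds with a lower Ricci curvature bound}, J. Geom. Anal. \textbf{28} (2018), 3906--3927.

\bibitem{FV} A. Ferone and R. Volpicelli, \emph{Minimal rearrangements of Sobolev functions: a new proof}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 333--339.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GP} V. Gimeno i Garcia and V. Palmer, \emph{Isoperimetry and Talenti-type theorems for Poisson equation in complete and non-compact Riemannian manifolds}, arXiv:2612.06232.

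\bibitem{Kesavan} S. Kesavan, \emph{Some remarks on a result of Talenti}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{15} (1988), 453--465.

\bibitem{MV} A. Mondino and M. Vedovato, \emph{A Talenti-type comparison theorem for $\operatorname{RCD}(K,N)$ spaces and applications}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 157.

\bibitem{MQ} C. Morpurgo and L. Qin, \emph{Sharp Sobolev and Moser--Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below}, arXiv:2602.09677.

\bibitem{Talenti} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Wu} W. Wu, \emph{Almost rigidity of the Talenti-type comparison theorem on $\operatorname{RCD}(0,N)$ spaces}, arXiv:2506.07100.

\end{thebibliography}

\end{document}
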